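\documentclass[11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\rad}{\mathcal R}
\newcommand{\dx}{\Delta x}

\begin{document}
\begin{frontmatter}
\title{Unconditional Maximum Principles for Runge--Kutta Methods of Every Order on Uniformly Parabolic Problems}
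\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positivity of high-order time discretizations of diffusion equations. By a theorem of Bolley and Crouzeix, a method of order greater than one has a finite radius of absolute monotonicity, and the resulting guarantee of positivity requires a time step proportional to the square of the mesh width. We prove that for uniformly parabolic problems this restriction can be removed. For all $p$, $d$ and $\Lambda$ we construct a diagonally implicit Runge--Kutta method of order $p$ that satisfies the discrete maximum principle, for every time step and every mesh width, when applied to the standard conservative difference discretization of
\[
u_t=\nabla\cdot\bigl(a(t,x,u,\nabla u)\nabla u\bigr),\qquad \Lambda^{-1}\le a\le\Lambda,
\]
in a $d$-dimensional box with periodic or no-flux boundary conditions. The same method is unconditionally positive and contractive for the Dirichlet heat equation in a cube. For the Laplacian, the least degree of an unconditionally positive rational approximation of fixed order $p\ge2$ grows like $\sqrt d$, and a single repeated pole achieves this rate. For $d\le3$, the function $(1+z/4)(1-z/12)^{-9}$ is an L-stable second-order example.
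\end{abstract}
\end{frontmatter}

\section{Introduction and main results}\label{sec:intro}
Solutions of a diffusion equation stay between the extreme values of their initial data. After a monotone discretization in space, the backward Euler method keeps this property for every step size $h$. For methods of higher order, the classical theory gives a negative answer. Bolley and Crouzeix~\cite{BC} and Spijker~\cite{Sp} showed that a rational approximation $\phi$ to $e^z$ preserves positivity, or contractivity, for all step sizes and all linear systems having that property only if its order is at most one. At higher order the admissible step is the forward Euler step multiplied by the radius of absolute monotonicity $\rad(\phi)$, which is finite. For a diffusion problem with mesh width $\dx$, this means $h=O(\dx^2)$, as for an explicit method.

Much work has gone into the constant in this restriction. Van de Griend and Kraaijevanger~\cite{VGK} and L\'oczi and Ketcheson~\cite{LK} studied the largest radius for a given degree. Ait-Haddou~\cite{AH} recently considered the class
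\[
\mathcal B_{s,p}=\Bigl\{\phi(z)=\frac{P(z)}{(1-z/b)^s}:\ b>0,\ P\in\R[z],\ \deg P\le s,\ \phi(z)-e^z=O(z^{p+1})\Bigr\}
\]
and disproved two conjectures of~\cite{LK}, obtaining radii $2s+\lfloor s/7\rfloor$ at order two and, for $s\ge5$, $2s-1$ at order three. For nonlinear problems the corresponding quantity is the SSP coefficient of the Runge--Kutta method. It vanishes beyond order six~\cite{K91}. Yu, Zhu and Weng~\cite{YZW} and Gottlieb et al.~\cite{GG} have now proved that it is at most $2s$ for every $s$-stage method of order at least two. No improvement of these constants can remove the factor $\dx^2$. Schemes that avoid it leave the Runge--Kutta class, for example by diagonal splitting~\cite{MGR}, Patankar weights~\cite{BDM} or cut-off~\cite{LYZ}.

The barrier, however, is a statement about all monotone systems at once, including discretizations of pure transport. Sharper analyses for the heat equation itself were given by Kraaijevanger~\cite{K92}, by Schatz, Thom\'ee and Wahlbin~\cite{STW} and by Higueras and Rold\'an~\cite{HR}. We make no priority claim for the one-dimensional constant-coefficient problem, which is the subject of~\cite{K92}. The question addressed here is whether a single high-order method can satisfy the maximum principle unconditionally on the whole class of uniformly parabolic problems, linear or not. We are not aware of an earlier result of this kind.

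Our starting point is a probabilistic reading of the method, as in~\cite{AH,YZW,GG}. A sequence of backward Euler steps is an exact evolution run for a random time. A second-order method needs a time of variance zero, so it must use negative weights. For transport, a negative weight at one time cannot be compensated at another. For diffusion it can, because the Gaussian bounds of Aronson~\cite{Ar} imply that the heat kernel at an early time is dominated by a multiple of the heat kernel at a later time, even if the two kernels have different coefficients. We show that all Runge--Kutta order conditions can be met with negative weights small enough to be absorbed in this way.

A \emph{grid} is a set $X=\{1,\dots,M_1\}\times\dots\times\{1,\dots,M_d\}$ with the nearest-neighbour relation $x\sim y$. Any coordinate with $M_i\ge3$ may be taken periodic. For $\Lambda\ge1$, let $\cL_\Lambda(X)$ be the set of matrices
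\begin{equation}\label{eq:L}
(Lu)(x)=\sum_{y\sim x}a_{xy}\bigl(u(y)-u(x)\bigr),\qquad \Lambda^{-1}\le a_{xy}=a_{yx}\le\Lambda.
\end{equation}
We consider systems
\begin{equation}\label{eq:ode}
u'=f(t,u)=\dx^{-2}L(t,u)\,u,\qquad L(t,u)\in\cL_\Lambda(X),
\end{equation}
where $L(t,u)$ is continuous in $u$ and otherwise arbitrary. These include the usual conservative discretizations of $u_t=\nabla\cdot(a(t,x,u,\nabla u)\nabla u)$ with periodic or no-flux boundary conditions.

\begin{definition}
Let $\Delta_d$ be the operator \eqref{eq:L} on $\Z^d$ with $a_{xy}=1$. A real rational function $\phi$ without poles on $(-\infty,0]$ is \emph{$d$-positive} if $\phi(h\Delta_d)$ has nonnegative entries for every $h>0$. We write $D_{d,p}$ for the least $s$ such that $\mathcal B_{s,p}$ contains a $d$-positive function.
\end{definition}

A $d$-positive function is also unconditionally positive for the Laplacian on every $d$-dimensional grid; see \eqref{eq:fold}. The following theorem collects our results.

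\begin{theorem}\label{thm:main}
Let $p\ge2$, $d\ge1$, $\Lambda\ge1$ and $0<\theta<\pi/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an A($\theta$)-stable diagonally implicit Runge--Kutta method of order $p$, whose stability function $\phi$ vanishes at infinity, with the following property. For every $d$-dimensional grid, all $\dx>0$ and $h>0$, and every system \eqref{eq:ode}, a step $u\mapsto u^+$ has the form $u^+=Pu$, where $P$ is a doubly stochastic matrix depending on the stages. In particular, mass is conserved,
\[
\min u\le u^+\le\max u,\qquad\text{and}\qquad \sum_x\eta(u^+(x))\le\sum_x\eta(u(x))\quad\text{for all convex }\eta.
\]
The same holds for every stage. If each difference $f(t,u)-f(t,v)$ has the form $\dx^{-2}L(u-v)$ with $L\in\cL_\Lambda(X)$, then the step is also order preserving and nonexpansive in every $\ell^q$ norm.
\item The method can be chosen to have two further properties.
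\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $g:\R\to\R$ have Lipschitz constant $\kappa$ and vanish at $v_0<v_1$. For the system $u'=f(t,u)+g(u)$, with $g$ applied componentwise, the bounds $v_0\le u\le v_1$ are preserved whenever $h\kappa\le1/2$, independently of $\dx$.
\item If $L$ is the Dirichlet difference Laplacian on $\{1,\dots,M\}^d$, then $\phi(hL)\ge0$ and $\|\phi(hL)\|_\infty\le1$ for all $M$ and all $h>0$.
\end{enumerate}
\item If $\sqrt s\ge1+2d/3$, then the L-stable function
\begin{equation}\label{eq:phis}
\phi_s(z)=\Bigl(1+\frac z{1+\sqrt s}\Bigr)\Bigl(1-\frac z{s+\sqrt s}\Bigr)^{-s}\in\mathcal B_{s,2}
\end{equation}
is $d$-positive. One may take $s=3,6,9$ for $d=1,2,3$, respectively.
\item There are an absolute constant $c>0$ and a constant $C_p$ depending only on $p$ such that
\[
c\sqrt d\le D_{d,p}\le C_p\sqrt d.
\]
The lower bound holds for the degree of the denominator of every $d$-positive function of order at least two, whatever its poles.
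\end{enumerate}
\end{theorem}

\begin{remark}
The method in (i) is an ordinary Runge--Kutta method, with constant coefficients depending only on $p,d,\Lambda,\theta$. It uses no limiter or projection. It does not contradict \cite{BC,Sp,K91}, because it depends on $d$ and $\Lambda$, and part~(iv) shows that the dependence on $d$ is unavoidable.
\end{remark}

\medskip
\noindent\textbf{Notation.}
Inequalities between vectors or matrices are entrywise, and $\one$ is the vector of ones. We write $a\vee b=\max(a,b)$. The symbols $\mathbb P$ and $\E$ denote probability and expectation.

\section{Backward Euler chains and comparison of heat kernels}\label{sec:prelim}
Fix a step size $h$ and a starting point $(t,u)$. For $n\in\N$ and $\tau>0$, define $\Phi_{n,\tau}(u)=Y_n$ by
\begin{equation}\label{eq:chain}
Y_0=u,\qquad Y_k=Y_{k-1}+\sigma f(t+k\sigma,Y_k),\qquad \sigma=\frac{\tau h}n.
\end{equation}
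The first lemma is a form of the expansion underlying extrapolation methods \cite[Sections II.8--II.9]{HNW}.

\begin{lemma}\label{lem:poly}
Let $f$ be smooth. There is a vector-valued polynomial $\mathcal P(\tau,x)$, of degree at most $p$ in each variable, such that $\mathcal P(\tau,1/n)$ is the Taylor polynomial of degree $p$ in $h$ of $\Phi_{n,\tau}(u)$, and $\mathcal P(1,0)$ is that of the exact solution at time $t+h$.
\end{lemma}
\begin{proof}
By appending the equation $t'=1$, we may assume that $f$ is autonomous. Write $Y_k=\sum_rc_r(k)\sigma^r$ as a formal series. Then $c_0(k)=u$, and for $r\ge1$,
\[
c_r(0)=0,\qquad c_r(k)-c_r(k-1)=[\sigma^{r-1}]f(Y_k).
\]
By induction, the right side is a polynomial in $k$ of degree at most $r-1$, so $c_r$ is a polynomial of degree at most $r$. Let $e_r$ be its coefficient of $k^r$. Comparing coefficients of $k^{r-1}$ gives $re_r=[h^{r-1}]f(\sum_je_jh^j)$. Hence $\sum_re_rh^r$ is the Taylor series of the exact solution. Take $\mathcal P(\tau,x)=\sum_{r\le p}(\tau h)^rx^rc_r(1/x)$.
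\end{proof}

Let $\omega\ge0$, and let $\cL$ be a set of matrices of the same size with nonnegative off-diagonal entries and $L\one\le\frac\omega2\one$. An \emph{evolution of duration $t$} is a product $e^{t_kL_k}\cdots e^{t_1L_1}$ with $L_i\in\cL$, $t_i\ge0$ and $\sum t_i=t$. An \emph{$(n,\tau)$-chain} is a product of $n$ matrices $(I-\sigma L_i)^{-1}$ with $L_i\in\cL$ and $\sigma=\tau h/n$.

If $\sigma\omega\le1$, or if $L\one\le0$, then $(I-\sigma L)^{-1}=\int_0^\infty e^{-r}e^{r\sigma L}\,dr$. Thus an $(n,\tau)$-chain equals $\E[U]$, where $U$ is a random evolution of duration $hT$,
\begin{equation}\label{eq:T}
T=\frac\tau n(\xi_1+\dots+\xi_n),
\end{equation}
and the $\xi_i$ are independent exponential variables of mean one.

The property of diffusion that we need is the following. There are $C,K\ge1$ and $\alpha\ge0$ such that any two evolutions $U,V$ of durations $t,t'$ satisfy
\begin{equation}\label{eq:comp}
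U\le C\,(t'/t)^\alpha e^{\omega t'}\,V\qquad\text{whenever }t'\ge Kt>0.
\end{equation}
The two evolutions may be built from unrelated members of $\cL$.

\begin{lemma}\label{lem:gauss}
There are $C,K$, depending only on $d$ and $\Lambda$, such that for every grid $X$, every $\dx>0$ and every $\kappa\ge0$, the set
\[
\cL=\bigl\{\dx^{-2}L+\operatorname{diag}(c):\ L\in\cL_\Lambda(X),\ \|c\|_\infty\le\kappa\bigr\}
\]
satisfies \eqref{eq:comp} with $\alpha=d/2$ and $\omega=2\kappa$.
\end{lemma}
\begin{proof}
Adding the diagonal terms changes the entries of an evolution of duration $t$ by a factor between $e^{-\kappa t}$ and $e^{\kappa t}$. We may therefore assume $\kappa=0$, in which case \eqref{eq:comp} is invariant under rescaling of time.

We first work on $\Z^d$. Divide every $L$ by $4d\Lambda$. Then $I+L$ is symmetric and stochastic, with diagonal entries at least $1/2$, and
\[
\beta J\le I+L\le J,\qquad \beta=\frac1{4d\Lambda^2},
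\]
where $J(x,y)=1$ if $|x-y|_1\le1$ and $J(x,y)=0$ otherwise. Fix $x,y$ and set $r=|x-y|_1$.

We use the Gaussian bounds for random walks with time-dependent, uniformly elliptic, symmetric rates. They go back to \cite{GOS,DD}, and we quote them from \cite[Theorems 1.2 and 1.8(a)]{DHZ}, with vertex weights equal to one. There is $C_*=C_*(d,\Lambda)\ge1$ such that all evolutions $U,V$ of durations $t,t'$ satisfy
\begin{align}
U(x,y)&\le C_*(1\vee t)^{-d/2}\exp\Bigl(-\frac{r^2}{C_*(t\vee r)}\Bigr),\label{eq:upper}\\
V(x,y)&\ge C_*^{-1}(1\vee t')^{-d/2}\exp\Bigl(-\frac{C_*r^2}{t'}\Bigr)\qquad\text{if }t'\ge r.\label{eq:lower}
\end{align}
Put $\mu=C_*^2$ and $K=e^\mu/\beta$, and let $t'\ge Kt$.

If $t'>\mu(r+1)$, then $t'\ge C_*^2(t\vee r)$, and \eqref{eq:upper}--\eqref{eq:lower} give $U(x,y)\le C_*^2(t'/t)^{d/2}V(x,y)$.

If $t'\le\mu(r+1)$, we use $U\le e^{tJ}$ and $V\ge e^{-t'}e^{\beta t'J}$. Since $J^k(x,y)=0$ for $k<r$, comparing the two exponential series gives
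\[
U(x,y)\le(\beta K)^{-r}e^{\beta t'J}(x,y)\le e^{t'-\mu r}V(x,y)\le e^\mu V(x,y).
\]
This proves \eqref{eq:comp} on $\Z^d$.

For a grid, define $\pi:\Z^d\to X$ by reducing the periodic coordinates modulo $M_i$ and reflecting the others repeatedly at $1/2$ and $M_i+1/2$. Every edge of $\Z^d$ is mapped to an edge of $X$ or to a point. Give it the coefficient of its image in the first case and the coefficient $1$ in the second. The lifted operator satisfies $\tilde L(u\circ\pi)=(Lu)\circ\pi$. Hence an evolution and its lift are related by
\begin{equation}\label{eq:fold}
U(\pi(\tilde x),y)=\sum_{\tilde y\in\pi^{-1}(y)}\tilde U(\tilde x,\tilde y),
\end{equation}
and the same identity holds for rational functions of $L$ and $\tilde L$. Summing \eqref{eq:comp} over $\tilde y$ completes the proof.
\end{proof}

The next lemma is the key estimate. It controls a short chain by two matrices: an accurate chain $F$, and a single large backward Euler step $G$. The coefficient of $G$ is exponentially small.

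\begin{lemma}\label{lem:dom}
Assume \eqref{eq:comp} and $h\omega\le1$. Let $F$ be an $(N,1)$-chain with $N\ge8$, let $G$ be a $(1,1)$-chain, and let $S$ be an $(n,\tau)$-chain with $n>\alpha$ and $\tau\le\delta\le1/(8K)$. Then, with $T$ as in \eqref{eq:T},
\begin{equation}\label{eq:dom}
S\le C_1\,\E[T^{-\alpha}]\,F+C_1e^{-1/(4K\delta)}\,G.
\end{equation}
Here $\E[T^{-\alpha}]<\infty$, and $C_1$ depends only on $C,K,\alpha$.
\end{lemma}
\begin{proof}
Write $S=\E[U]$, and fix a realization $U$, of duration $hT$.

Suppose that $T\le1/(2K)$. We have $F=\E[V]$, where $V$ has duration $hT'$ and $T'$ has mean $1$ and variance $1/N$. By Chebyshev's inequality, $1/2\le T'\le3/2$ with probability at least $1/2$. Applying \eqref{eq:comp} on this event and averaging over $V$ gives
\begin{equation}\label{eq:bulk}
U\le2C\,(3/2)^\alpha e^{3h\omega/2}\,T^{-\alpha}F.
\end{equation}

Suppose that $T>1/(2K)$, and write $G=(I-hL_0)^{-1}$. By \eqref{eq:comp},
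\begin{equation}\label{eq:tail}
G\ge\int_{KT}^{2KT}e^{-r}e^{rhL_0}\,dr\ge\frac{e^{-4KT}}{2C(2K)^\alpha}\,U.
\end{equation}
Set $\lambda=1/(2\delta)\ge4K$. Since $\E[e^{\lambda T}]=(1-\lambda\tau/n)^{-n}\le(1-\frac1{2n})^{-n}\le2$, we have
\[
\E\bigl[e^{4KT};\,T>1/(2K)\bigr]\le e^{-(\lambda-4K)/(2K)}\,\E[e^{\lambda T}]\le2e^2e^{-1/(4K\delta)}.
\]
Taking the expectation of the two bounds for $U$ proves \eqref{eq:dom}. Finally, $T$ has a gamma law of shape $n>\alpha$, so $\E[T^{-\alpha}]$ is finite.
\end{proof}

\section{Second-order schemes for the Laplacian}\label{sec:second}
Before the general construction, we show the mechanism in a case where all constants are small. The entries of $e^{t\Delta_1}$ are the functions $e^{-2t}I_n(2t)$, $n\ge0$, where $I_n$ is the modified Bessel function. The entries of $e^{t\Delta_d}$ are products of $d$ such functions.

\begin{lemma}\label{lem:bessel}
Let $u(t)=e^{-2t}I_n(2t)$ and $m_j=t^j\frac{d^j}{dt^j}\log u$. For all integers $n\ge0$ and all $t>0$,
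\[
m_1\ge-\frac23,\qquad |m_j|\le C_j(1+|m_1|)\quad(j\ge2),
\]
where $C_j$ depends only on $j$.
\end{lemma}

The proof is given in \ref{app:bessel}. The first inequality is a lattice analogue of the Li--Yau inequality~\cite{LY}. The second will be used in Section~\ref{sec:degree}.

\begin{proof}[Proof of part (iii) of Theorem~\ref{thm:main}]
Put $b=s+\sqrt s$. The identities
\[
\frac1{1+\sqrt s}+\frac sb=1,\qquad \frac s{b^2}=\frac1{(1+\sqrt s)^2}
\]
give $\log\phi_s(z)=z+O(z^3)$. The second identity and Bernoulli's inequality give $|\phi_s(iy)|\le1$ for real $y$. Since $b>0$ and $\phi_s(\infty)=0$, the function is L-stable.

Let $\nu=\sqrt s-1\ge2d/3$, $L=h\Delta_d/b$ and $R=(I-L)^{-1}$. Applying Lemma~\ref{lem:bessel} in each coordinate gives
\[
(tL+\nu I)e^{tL}\ge0\qquad(t>0).
\]
Integrating against $t^{s-2}e^{-t}/(s-2)!$ yields
\[
0\le(s-1)LR^s+\nu R^{s-1}=\nu(I+\sqrt s\,L)R^s=\nu\,\phi_s(h\Delta_d).\qedhere
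\]
\end{proof}

\begin{example}
For $s=9$ we obtain
\[
\phi_9(z)=\frac{1+z/4}{(1-z/12)^9}.
\]
The method consists of nine backward Euler steps of size $h/12$, followed by the extrapolation $u^+=4Y_9-3Y_8$. Since $\rad(\phi_9)=4$, the classical theory guarantees positivity for the seven-point Laplacian only when $h\le\frac23\dx^2$. In fact, positivity holds for all $h$ on periodic and no-flux grids. It does not hold for all $h$ under Dirichlet conditions, because $\phi_9$ changes sign.

The functions $\phi_s$ are not new in themselves. They are products of Euler factors whose radius $1+\sqrt s$ is the value conjectured in \cite{VGK} to be optimal for type $(1,s)$.
\end{example}

\section{Runge--Kutta methods of every order}\label{sec:rk}
\subsection{The construction}
The method has three parameters: $m\in\N$, $0<\delta\le1$ and an integer $N\ge8$. For $0\le i,j\le p$, set
\[
\tau_i=\frac{(i+1)\delta}{p+1},\qquad n_j=m+j.
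\]
Let $\ell_i$ be the Lagrange basis polynomials for the nodes $\tau_i$, and let $\tilde\ell_j$ be those for the nodes $1/n_j$. Define
\begin{gather}
w_{ij}=\ell_i(1)\Bigl[\tilde\ell_j(0)-\Bigl(1-\frac1N\Bigr)\tilde\ell_j\Bigl(\frac1N\Bigr)-\frac1N\tilde\ell_j(1)\Bigr],\label{eq:w}\\
u^+=\Bigl(1-\frac1N\Bigr)\Phi_{N,1}(u)+\frac1N\Phi_{1,1}(u)+\sum_{i,j=0}^pw_{ij}\,\Phi_{n_j,\tau_i}(u).\label{eq:method}
\end{gather}

\begin{proposition}\label{prop:order}
Formula \eqref{eq:method} defines a diagonally implicit Runge--Kutta method of order at least $p$. Its weights satisfy
\begin{equation}\label{eq:wbound}
\sum_{i,j}w_{ij}=0,\qquad \sum_{i,j}|w_{ij}|\le\frac{A\delta^{-p}}N,
\end{equation}
where $A$ depends only on $p$ and $m$. Its stability function vanishes at infinity. The method is A($\theta$)-stable if $N>4(1+A\delta^{-p})/\cos\theta$.
\end{proposition}
\begin{proof}
The first relation in \eqref{eq:wbound} follows from $\sum_j\tilde\ell_j=1$. The second follows from $|\ell_i(1)|\le((p+1)/\delta)^p$, since the bracket in \eqref{eq:w} is $O(1/N)$.

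Thus the coefficients in \eqref{eq:method} sum to one. Each $\Phi_{n,\tau}(u)$ equals $u$ plus $h$ times a fixed linear combination of the values of $f$ at its stages. Hence \eqref{eq:method} is a diagonally implicit Runge--Kutta method, whose stages are those of the sequences \eqref{eq:chain}.

Interpolation is exact for the polynomial in Lemma~\ref{lem:poly}. Therefore
\[
\sum_{i,j}w_{ij}\,\mathcal P(\tau_i,1/n_j)=\mathcal P(1,0)-\Bigl(1-\frac1N\Bigr)\mathcal P(1,1/N)-\frac1N\mathcal P(1,1).
\]
The Taylor polynomial of $u^+$ is thus $\mathcal P(1,0)$, which proves order $p$.

The stability function $\phi$ is the corresponding combination of the functions $R_{n,\tau}(z)=(1-\tau z/n)^{-n}$, so $\phi(\infty)=0$. For $\operatorname{Re}z\le0$ and $\tau\le1$, we have $|R_{n,\tau}(z)|\le1$ and $|R_{n,\tau}(z)-1|\le|z|$. Consequently,
\[
|\phi(z)-R_{N,1}(z)|\le\frac{2(1+A\delta^{-p})}N\min(|z|,1).
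\]
In the sector $|\arg(-z)|\le\theta$,
\[
|R_{N,1}(z)|\le\frac1{1+|z|\cos\theta}\le1-\frac{\cos\theta}2\min(|z|,1).
\]
The stated condition on $N$ gives $|\phi(z)|<1$ in the sector, except at $z=0$.
\end{proof}

\subsection{Positivity}
A \emph{step matrix} is a matrix
\begin{equation}\label{eq:P}
P=\Bigl(1-\frac1N\Bigr)F+\frac1NG+\sum_{i,j}w_{ij}S_{ij},
\end{equation}
where $F$ is an $(N,1)$-chain, $G$ is a $(1,1)$-chain and $S_{ij}$ is an $(n_j,\tau_i)$-chain.

\begin{proposition}\label{prop:pos}
Let $m>\alpha$. If $\delta$ is sufficiently small and $N\ge N_0(\delta)$, then every step matrix is nonnegative, for every set $\cL$ satisfying \eqref{eq:comp} and every $h$ with $h\omega\le1$. The thresholds depend only on $p,m,C,K,\alpha$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dom}, there is $B(\delta)$, independent of $N$, such that
\begin{equation}\label{eq:star}
0\le S_{ij}\le B(\delta)F+C_1e^{-1/(4K\delta)}G\qquad(0\le i,j\le p).
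\end{equation}
Together with \eqref{eq:wbound}, this gives
\[
P\ge\Bigl(1-\frac{1+A\delta^{-p}B(\delta)}N\Bigr)F+\frac1N\Bigl(1-AC_1\delta^{-p}e^{-1/(4K\delta)}\Bigr)G.
\]
The coefficient of $G$ is nonnegative for small $\delta$. Once $\delta$ is fixed, the coefficient of $F$ is nonnegative for large $N$.
\end{proof}

Dirichlet conditions need an additional argument, because the solution then decays exponentially. The following proposition is proved in \ref{app:dir}.

\begin{proposition}\label{prop:dir}
There is $m_0=m_0(d)$ with the following property. If $m\ge m_0$, $\delta\le\delta_0(d,p,m)$ and $N\ge N_1(d,p,m,\delta)$, then the stability function of \eqref{eq:method} satisfies part \textup{(ii)(b)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}[Proof of parts (i) and (ii) of Theorem~\ref{thm:main}]
Take $C,K,\alpha$ from Lemma~\ref{lem:gauss}. Choose first $m$, then $\delta$, then $N$, so that Propositions~\ref{prop:order}, \ref{prop:pos} and~\ref{prop:dir} all apply. In particular, (ii)(b) holds.

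The stage equations for \eqref{eq:ode} have solutions. Indeed, $Y\mapsto(I-\sigma\dx^{-2}L(t+k\sigma,Y))^{-1}Y_{k-1}$ is a continuous map of a cube into itself, so Brouwer's theorem applies. For any solution,
\[
Y_k=(I-\sigma L_k)^{-1}Y_{k-1}\qquad\text{with }L_k\in\dx^{-2}\cL_\Lambda(X).
\]
These resolvents are doubly stochastic, which proves the assertion about the stages. Moreover, $u^+=Pu$ for a step matrix $P$. The row and column sums of $P$ equal one by \eqref{eq:wbound}, and $P\ge0$ by Proposition~\ref{prop:pos} with $\omega=0$. The inequality for convex $\eta$ follows from Jensen's inequality.

Under the additional hypothesis in (i), the differences of the stages for two starting values $u,v$ satisfy recursions of the same form. Hence $u^+-v^+=P(u-v)$ with $P$ doubly stochastic. This gives uniqueness of the step, preservation of order and nonexpansiveness.

For (ii)(a), the stage equations are solvable by the same argument, since $\sigma\kappa\le1/2$. Let $v\in\{v_0,v_1\}$. As $L\one=0$ and $g(v)=0$, at every stage we can write
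\[
f(t,Y)+g(Y)=\bigl(\dx^{-2}L(t,Y)+\operatorname{diag}(c)\bigr)(Y-v\one),\qquad\|c\|_\infty\le\kappa.
\]
Thus $u^+-v\one=P(u-v\one)$, where $P$ is a step matrix for the set in Lemma~\ref{lem:gauss}. It is nonnegative when $2\kappa h\le1$. Taking $v=v_0$ and $v=v_1$ gives the two bounds.
\end{proof}

\begin{remark}
The geometry of the grid enters only through Lemma~\ref{lem:gauss}. The theorems quoted from \cite{DHZ} hold on weighted graphs with uniform doubling volume growth and a Poincar\'e inequality, with $(1\vee t)^{d/2}$ replaced by the volume function. The same proof therefore gives the unconditional maximum principle for uniformly elliptic two-point flux schemes on any family of meshes whose graphs satisfy those hypotheses with common constants.
\end{remark}

\section{The optimal degree in dimension $d$}\label{sec:degree}
We now prove part~(iv) of Theorem~\ref{thm:main}.

\subsection{A construction with a single repeated pole}
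In this subsection, $c$ and $C$ denote positive constants depending only on $p$.

\begin{lemma}\label{lem:q}
There are $\gamma,c_0>0$, depending only on $p$, such that every polynomial
\[
q(z)=1+\sum_{j=1}^p\epsilon_jz^j+\gamma d^{-p}z^{2p}\qquad\text{with }|\epsilon_j|\le c_0d^{-j/2}
\]
satisfies $q(t\Delta_d)e^{t\Delta_d}\ge0$ for all $t>0$.
\end{lemma}
\begin{proof}
Let $u(t)$ be an entry of $e^{t\Delta_d}$. The corresponding entry of $(t\Delta_d)^je^{t\Delta_d}$ is $t^ju^{(j)}$. Put $M_j=t^j\frac{d^j}{dt^j}\log u$ and $\zeta=M_1/\sqrt d$.

Each $M_j$ is a sum of $d$ quantities $m_j$ from Lemma~\ref{lem:bessel}, and $|m_1|\le m_1+4/3$. Hence, for $2\le j\le2p$,
\[
|M_j|\le C(d+|M_1|)\le Cd^{j/2}(1+|\zeta|).
\]
By Fa\`a di Bruno's formula, $t^ju^{(j)}/u$ is the sum over the set partitions of $\{1,\dots,j\}$ of the products $\prod_BM_{|B|}$ over their blocks. Every partition other than the one into singletons has at most $j-1$ blocks. Therefore
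\[
d^{-j/2}\,\frac{t^ju^{(j)}}u=\zeta^j+O\bigl((1+|\zeta|)^{j-1}\bigr)\qquad(1\le j\le2p).
\]
For $j=2p$, the right side is at least $c(1+|\zeta|)^{2p}-C$. With $\gamma=1/C$, we obtain
\[
1+\gamma d^{-p}\,\frac{t^{2p}u^{(2p)}}u\ge c\gamma(1+|\zeta|)^{2p}.
\]
The remaining terms of $q$ contribute at most $Cc_0(1+|\zeta|)^p$ in absolute value. It suffices to take $c_0$ small.
\end{proof}

Next we need a concentrated random time whose Laplace transform has one pole. Battagliola and Peralta~\cite{BP} showed that the least possible relative variance in degree $n$ is of order $n^{-2}$. We also need higher moments, and obtain them from a Jackson-type kernel.

\begin{lemma}\label{lem:clock}
For every odd $n$ there is a random variable $T>0$ whose density is $e^{-2pnt}$ times a polynomial of degree $2p(2n-1)$, such that $\E|T-1|^k\le Cn^{-k}$ for $k\le p$.
\end{lemma}
\begin{proof}
Let $\mathsf T_n$ be the Chebyshev polynomial, put $x=(t-1)/2$, and take the density proportional to
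\[
\varrho(t)=\Bigl[(te^{1-t})^n\,\frac{\mathsf T_n(x)}x\Bigr]^{2p},\qquad t>0.
\]
For $|x|\le1$, we have $|\mathsf T_n(x)|=|\sin(n\arcsin x)|\le\min(n|x|,1)$ and $te^{1-t}\le1$. For $x>1$, we have $\mathsf T_n(x)\le(t-1)^n$ and $t(t-1)e^{1-t}\le1$. Hence $\varrho(t)\le\min(n,1/|x|)^{2p}$ for all $t>0$, and
\[
\int_0^\infty|t-1|^k\varrho(t)\,dt\le Cn^{2p-1-k}\qquad(k\le2p-2).
\]
This range includes $k\le p$. For $0<x\le1/n$, we have $|\mathsf T_n(x)/x|\ge2n/\pi$ and $(te^{1-t})^n\ge e^{-2}$. Thus $\int\varrho\ge cn^{2p-1}$, and the result follows.
\end{proof}

\begin{proposition}
We have $D_{d,p}\le C_p\sqrt d$.
\end{proposition}
\begin{proof}
With $q$ and $T$ as in the two lemmas, set
\[
\phi(z)=\E\bigl[q(Tz)e^{Tz}\bigr].
\]
Let $b=2pn$. The function $\E[T^je^{Tz}]$ is a linear combination of the powers $(1-z/b)^{-k}$ with $j+1\le k\le2p(2n-1)+j+1$. Hence $\phi(z)=P(z)/(1-z/b)^s$ with $s=4pn+1$ and $\deg P<s$.

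Expanding $e^{-z}\phi(z)=\E[q(Tz)e^{(T-1)z}]$ shows that $\phi$ has order $p$ exactly when
\[
\sum_{i=0}^j\frac{\E[T^i(T-1)^{j-i}]}{(j-i)!}\,\epsilon_i=0\qquad(1\le j\le p),
\]
where $\epsilon_0=1$. This system is triangular. For large $n$, its diagonal entries $\E[T^j]$ are at least $1/2$, and the coefficient of $\epsilon_i$ in the $j$th equation is $O(n^{i-j})$. By induction, its solution satisfies $|\epsilon_j|\le Cn^{-j}$.

Lemma~\ref{lem:q} therefore applies once $n\ge C\sqrt d$ with $C$ sufficiently large. It gives $\phi(h\Delta_d)=\E[q(Th\Delta_d)e^{Th\Delta_d}]\ge0$ for all $h>0$.
\end{proof}

\subsection{The lower bound}
\begin{proposition}
Let $\phi$ be $d$-positive, of order at least two, with denominator of degree $s$. Then $s\ge c\sqrt d$, where $c>0$ is an absolute constant.
\end{proposition}
\begin{proof}
We show that $\phi$ gives rise to an exponential polynomial with $s$ terms that approximates $1/\Gamma(1+iy)$ on an interval of length comparable to $\sqrt d$. We then bound the number of terms from below. Put $a=d/2$.

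For each $h>0$, the function $\xi\mapsto\phi\bigl(-4h\sum_i\sin^2(\xi_i/(2\sqrt h))\bigr)$ is the characteristic function of a probability measure on $h^{-1/2}\Z^d$. Let $h\to\infty$. By L\'evy's continuity theorem, $\phi(-|\xi|^2)$ is the characteristic function of a random vector $Z\in\R^d$. In particular, $\phi$ is bounded on $(-\infty,0]$. Thus $s\ge1$, so we may assume that $d$ is large, and
\[
\phi(z)=\phi(\infty)+\sum_b\sum_{k=1}^{s_b}c_{b,k}(1-z/b)^{-k},\qquad\sum_bs_b\le s,\qquad b\notin(-\infty,0].
\]

Let $W=|Z|^2/4$, and let $W_0$ have the gamma law of shape $a$ and scale one. Averaging the characteristic function over a centered Gaussian $\xi$ of covariance $\lambda I/2$ gives
\[
\E[e^{-\lambda W}]=\E[\phi(-\lambda W_0)]\qquad(\lambda\ge0).
\]
Differentiating twice at $\lambda=0$ shows that $W$, like $W_0$, has mean $a$ and variance $a$. Letting $\lambda\to\infty$ gives $\mathbb P(W=0)=\phi(\infty)$.

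Subtract this constant and integrate against $\lambda^{-w-1}\,d\lambda$, where $-1<\operatorname{Re}w<0$. Fubini's theorem applies because $|\phi(-x)-\phi(\infty)|=O(1/(1+x))$. Using
\[
\int_0^\infty x^{-w-1}(1+x/b)^{-k}\,dx=b^{-w}\,\frac{\Gamma(-w)\Gamma(k+w)}{\Gamma(k)},
\]
and then letting $w\to iy$, we obtain
\begin{equation}\label{eq:mellin}
\E\bigl[(W/a)^{iy};\,W>0\bigr]=\E\bigl[(W_0/a)^{iy}\bigr]\,\Gamma(1+iy)\,H(y).
\end{equation}
Here $H(y)=\sum_bb^{-iy}P_b(y)$, and $P_b$ is a polynomial of degree less than $s_b$.

For $\rho\ge0$ and $y\ge1$, we have $|\rho^{iy}\mathbf 1_{\rho>0}-1|\le4y|\rho-1|$, as one sees by treating $\rho\ge1/2$ and $\rho<1/2$ separately. Both expectations in \eqref{eq:mellin} are therefore within $4y/\sqrt a$ of one. Stirling's formula gives
\[
\Gamma(1+iy)=\sqrt{2\pi y}\;e^{-\pi y/2+i\pi/4}\,e^{i\vartheta(y)}\bigl(1+O(1/y)\bigr),\qquad\vartheta(y)=y\log y-y.
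\]
Set $Y=\epsilon\sqrt a$ and $\tilde H(y)=\sqrt{2\pi Y}\,e^{-\pi y/2+i\pi/4}H(y)$. If $\epsilon$ is a sufficiently small absolute constant and $d$ is large, then
\begin{equation}\label{eq:chirp}
\bigl|\tilde H(y)-e^{-i\vartheta(y)}\bigr|\le\frac1{10}\qquad(Y\le y\le1.1\,Y).
\end{equation}
The translates of $\tilde H$ span a space $\mathcal V$ of dimension at most $s$.

Fix a smooth probability density $\chi$ supported in $[1,1.05]$, and work in $L^2(Y^{-1}\chi(y/Y)\,dy)$. For a constant $\tau>0$, consider the unit vectors
\[
v_j(y)=e^{-i\vartheta(y+j\tau)},\qquad1\le j\le J=\lfloor Y/(20\tau)\rfloor.
\]
In the variable $x=y/Y$, the phase of $v_j\overline{v_k}$ has derivative $Y\int_{j\tau/Y}^{k\tau/Y}(x+r)^{-1}dr$. This derivative has modulus at least $\tau|j-k|/1.1$, and its first two derivatives are $O(\tau|j-k|)$. Two integrations by parts give $\langle v_j,v_k\rangle=O((\tau|j-k|)^{-2})$ for $j\ne k$. We may thus fix an absolute constant $\tau$ for which the Gram matrix of the $v_j$ has norm at most $3/2$.

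Let $\Pi$ be the orthogonal projection onto $\mathcal V$. By \eqref{eq:chirp}, each $v_j$ is within distance $1/10$ of $\mathcal V$. Hence
\[
\frac{99}{100}J\le\sum_{j=1}^J\|\Pi v_j\|^2\le\frac32\dim\mathcal V\le\frac32s.
\]
Since $J$ is comparable to $\sqrt d$, this proves the proposition.
\end{proof}

\section{Conclusions}
The first-order barrier for unconditional positivity does not hold within the class of uniformly parabolic problems of given dimension and ellipticity ratio. On the grids considered here, Runge--Kutta methods of every order satisfy the maximum principle with no relation between $h$ and $\dx$, even for nonlinear and time-dependent coefficients. For the Laplacian, the required degree grows like $\sqrt d$, and functions with a single repeated pole are optimal up to a constant depending on the order.

Three limitations should be noted.
\begin{itemize}
\item The number of stages in \eqref{eq:method} depends on the constants in the Gaussian bounds and is far too large for practical use. The only schemes of moderate size that we exhibit are those in \eqref{eq:phis}.
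\item Order means classical order. For linear autonomous symmetric problems, standard estimates give order $p$ uniformly in the mesh \cite[Chapter~7]{Th}. For nonlinear problems we have not excluded order reduction.
\item We treat Dirichlet conditions only for the heat equation in a cube, and we do not treat convection or source terms of the form $g(t,x)$.
\end{itemize}
It remains to find the smallest unconditionally positive methods of orders three and four in dimensions $d\le3$, and to extend part~(i) to nonlinear Dirichlet problems.

\appendix
\section{Proof of Lemma~\ref{lem:bessel}}\label{app:bessel}
The quantities $m_j$ are invariant under rescaling of $t$, so we take $u(t)=e^{-t}I_n(t)$. Let $w(z)=zI_n'(z)/I_n(z)$, so that $m_1=w(t)-t$. The product formula and the differential equation for $I_n$ give
\begin{equation}\label{eq:riccati}
w(z)=n+\sum_{k\ge1}\frac{2z^2}{z^2+j_k^2},\qquad zw'=z^2+n^2-w^2,
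\end{equation}
where the $j_k$ are the positive zeros of the Bessel function $J_n$.

\subsection{The first derivative}
We first show that $w(t)>t-2/3$ on $(0,4/3]$. For $n\ge1$ this follows from $w\ge1$. For $n=0$, the inequality $tw'\le t^2$ gives $0\le w\le t^2/2$. Hence $tw'\ge t^2-t^4/4$, and $w\ge t^2/2-t^4/16$. The function $t^2/2-t^4/16-t+2/3$ decreases on $(0,\infty)$ and equals $2/81$ at $t=4/3$, so it is positive on $(0,4/3]$.

If $w-t+2/3$ had a first zero $t>4/3$, its derivative there would be nonpositive. But at such a point \eqref{eq:riccati} gives
\[
t(w'-1)=\frac t3-\frac49+n^2>0.
\]
Thus $m_1\ge-2/3$.

\subsection{Higher derivatives}
Let $|\arg z|\le\pi/6$, $r=|z|$ and $\rho(z)=\sqrt{z^2+n^2}$. In this sector,
\[
\operatorname{Re}w\ge0,\qquad|z^2+j_k^2|\ge\tfrac12(r^2+j_k^2),\qquad\operatorname{Re}\rho(z)\ge\tfrac12\rho(r).
\]
We have $zw'=\sum_k4z^2j_k^2/(z^2+j_k^2)^2$. In particular $w'(r)\ge0$, so $w(r)\le\rho(r)$ by \eqref{eq:riccati}. Comparing the series term by term gives
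\[
|zw'(z)|\le4rw'(r)\le8w(r)\le8\rho(r).
\]
Therefore $|w-\rho|=|zw'|/|w+\rho|\le16$, that is,
\[
\Bigl|w(z)-z-\frac{n^2}{\rho(z)+z}\Bigr|\le16.
\]
The disk $|z-t|\le t/2$ lies in the sector, and on it $|\rho(z)+z|$ is comparable to $n+t$. It follows that $|w(z)-z|\le C(1+|m_1|)$ on the disk, with $C$ absolute. Cauchy's estimates for $(\log u)'(z)=(w(z)-z)/z$ give the bounds on $m_j$. \qed

\section{Proof of Proposition~\ref{prop:dir}}\label{app:dir}
Here $C$ denotes constants depending only on $d$. We use the ground-state transform, as in~\cite{DHS}.

\subsection{Comparison of Dirichlet kernels}
We need Delmotte's Harnack inequality~\cite{De}, in the form given in \cite[Theorem~1.6]{DHZ}. Let $\mathsf K$ be a reversible Markov kernel on a connected graph, bounded below along edges. Suppose that its reversible measure is doubling and that the Poincar\'e inequality holds on balls of radius $r$ with constant $O(r^2)$. Then every nonnegative solution of $v'=(\mathsf K-I)v$ on $(0,\infty)$ satisfies
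\begin{equation}\label{eq:harnack}
v(t,x)\le C_H\,v(2t,y)\qquad\text{for }t\ge1,\quad\operatorname{dist}(x,y)\le\sqrt t.
\end{equation}
The constant $C_H$ depends only on the constants in the hypotheses.

First let $d=1$, so that $L=\operatorname{tridiag}(1,-2,1)$. Put
\[
\psi(x)=\sin\frac{\pi x}{M+1},\qquad\lambda=2-2\cos\frac\pi{M+1},\qquad Q_t=e^{\lambda t}e^{tL}.
\]
Then $L\psi=-\lambda\psi$ and $1\le\lambda M^2\le\pi^2$. For $M\ge2$, the matrix $Q_t$ is conjugate by $\operatorname{diag}(\psi)$ to $e^{(2-\lambda)t(\mathsf K-I)}$, where
\[
\mathsf K(x,x\pm1)=\frac{\psi(x\pm1)}{(2-\lambda)\psi(x)},\qquad1\le2-\lambda\le2.
\]
This kernel is at least $1/4$ along edges. It is reversible for the measure $\mathsf m=(2-\lambda)\psi^2$, with edge weights $c_e=\psi(x)\psi(x+1)$ for $e=\{x,x+1\}$.

The function $\psi$ is comparable to $\min(x,M+1-x)/M$. Hence $\mathsf m$ is doubling, and $|\mathcal I|\max_{\mathcal I}\mathsf m\le C\,\mathsf m(\mathcal I)$ for every interval $\mathcal I$. By unimodality, $\mathsf m(x)\mathsf m(y)\le Cc_e\max_{\mathcal I}\mathsf m$ whenever the edge $e$ lies between $x,y\in\mathcal I$. The Cauchy--Schwarz inequality along the path from $x$ to $y$ now gives
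\[
\frac1{\mathsf m(\mathcal I)}\sum_{x,y\in\mathcal I}\bigl(v(x)-v(y)\bigr)^2\mathsf m(x)\mathsf m(y)\le C|\mathcal I|^2\sum_{e\subset\mathcal I}c_e(\nabla_ev)^2.
\]
This is the Poincar\'e inequality, so \eqref{eq:harnack} holds uniformly in $M$.

Take $x=y$ in \eqref{eq:harnack}, and use $v'\ge-v$ for $t\le1$. Also apply \eqref{eq:harnack} at time $(2-\lambda)M^2$, when it covers the whole interval, and use that $\max_xv(t,x)$ is nonincreasing. These two arguments give
\begin{equation}\label{eq:Q}
Q_t\le CQ_{2t}\quad(t>0),\qquad Q_t\le CQ_{2M^2}\quad(t\ge M^2).
\end{equation}
Both inequalities are trivial for $M=1$. They extend to dimension $d$ by Kronecker products, with $Q_t=e^{d\lambda t}e^{tL}$.

Multiplying the first inequality by $Q_r$, $r\ge0$, gives $Q_t\le CQ_{t'}$ for $t\le t'\le2t$. By iteration, $Q_t\le C(t'/t)^\alpha Q_{t'}$ for all $t'\ge t$, with $\alpha=\alpha(d)$.

Now replace $L$ by $L/(d\lambda)$, which is harmless since $h$ is arbitrary. Then $\cL=\{L\}$ satisfies \eqref{eq:comp} with $K=\omega=1$. Set
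\[
t_1=2d\lambda M^2\in[2d,2\pi^2d],\qquad\Theta=\int_0^{2t_1}e^{rL}\,dr.
\]
For $t\le t_1$, averaging \eqref{eq:comp} over $t'\in[t,2t]$ gives $e^{tL}\le Ct^{-1}\Theta$. For $t\ge t_1$, the second inequality in \eqref{eq:Q} gives $e^{tL}\le Ce^{-t}e^{t_1L}\le Ce^{-t}\Theta$. Moreover, for $h\ge1$,
\[
G=(I-hL)^{-1}=\int_0^\infty h^{-1}e^{-r/h}e^{rL}\,dr\ge h^{-1}e^{-2t_1}\Theta.
\]
Consequently,
\begin{equation}\label{eq:large}
e^{hTL}\le\frac C{T(1+hT)}\,G\qquad(h\ge1,\ T>0).
\end{equation}

\subsection{Positivity and contractivity}
Let $m>\max(\alpha,2)$ and $\delta\le1/8$. We verify \eqref{eq:star}, with $K=1$, for all $h>0$. For $h\le1$ it follows from Lemma~\ref{lem:dom}.

By \eqref{eq:large}, we have $S_{ij}\le Ch^{-1}\E[T^{-2}]\,G$ for $h\ge1$, where $T$ is the variable \eqref{eq:T} for $S_{ij}$. Hence there is $h_0=h_0(d,p,m,\delta)$ such that $S_{ij}\le e^{-1/(4\delta)}G$ for $h\ge h_0$.

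For $1\le h\le h_0$, repeat the proof of Lemma~\ref{lem:dom}. Inequality \eqref{eq:bulk} remains valid, and its factor $e^{3h/2}\le e^{3h_0/2}$ is absorbed into $B(\delta)$. For $T>1/2$, use \eqref{eq:large} in place of \eqref{eq:tail}. The resulting constant $C_1$ does not depend on $h_0$.

Thus \eqref{eq:star} holds for all $h$ and $M$. The proof of Proposition~\ref{prop:pos} now gives $\phi(hL)\ge0$ for small $\delta$ and large $N$.

Finally, the vector $v(t)=\one-e^{tL}\one$ is nonnegative and nondecreasing in $t$. It therefore satisfies the analogue of \eqref{eq:comp} with $C=K=1$ and $\alpha=\omega=0$. An $(n,\tau)$-chain $S$ satisfies $\one-S\one=\E[v(hT)]$. The proofs of Lemma~\ref{lem:dom} and Proposition~\ref{prop:pos} apply with each chain $S$ replaced by $\one-S\one$, and they give $\one-\phi(hL)\one\ge0$. Together with $\phi(hL)\ge0$, this proves $\|\phi(hL)\|_\infty\le1$. \qed

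\end{document}
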